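\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Tensor $2$-Product for iQuantum Groups: The Coideal Structure}
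\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An iquantum group $\mathbf U^\imath$ is a coideal in a quantum group $\mathbf U$, so its modules can be tensored with $\mathbf U$-modules. We lift this operation to $2$-representations in every quasi-split symmetric type. The first factor is an arbitrary abelian $2$-representation of the $2$-iquantum group of Brundan, Wang and Webster. The second is the simple $2$-representation $\LL(\lambda)$, for any dominant weight $\lambda$. The product is abelian and stratified, and its generating functors carry a three-step filtration that lifts the coproduct.

We deduce that cyclotomic quotients of $2$-iquantum groups categorify the integrable highest weight modules in all of these types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The program of Crane and Frenkel \cite{CF} calls for a categorical version of the coproduct of a quantum group, and hence for a tensor product of $2$-representations. Webster \cite{W1,W2} categorified tensor products of simple modules. Losev and Webster \cite{LW} characterized the products of highest weight modules by a stratification and a filtration of the generating functors. For $\mathfrak{sl}_2$, McMillan \cite{M1,M2} constructed an abelian product of the fundamental $2$-representation with a second factor taken from a large class.

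This paper treats the corresponding problem for quantum symmetric pairs. An iquantum group $\mathbf U^\imath\subset\mathbf U$ is not a Hopf subalgebra, but the coproduct maps it into $\mathbf U^\imath\otimes\mathbf U$. The resulting tensor products carry $\imath$-canonical bases \cite{BW,BWWat}, which govern Kazhdan--Lusztig theory in orthosymplectic type. Following \cite{BSWW}, Brundan, Wang and Webster \cite{BWW} categorified $\mathbf U^\imath$ in all quasi-split symmetric types. They also lifted the inclusion $\mathbf U^\imath\subset\mathbf U$, but their $2$-functor takes values in a localization, so it does not apply to the usual $2$-representations with nilpotent dots.

In diagonal type, $\mathbf U^\imath$ is an ordinary quantum group. Outside that case, the categorified tensor products that we know of are of type AIII. They come from category $\mathcal O$ \cite{BW,ES} and from cyclotomic Brauer categories \cite{RS}. Recent work of Gao--Rui--Song \cite{GRS}, Gao--Rui--Song--Wu \cite{GRSW} and Brundan--Savage--Webster \cite{BSW} turns Brauer actions into actions of $2$-iquantum groups and matches the cyclotomic quotients on the two sides. To our knowledge, two problems have remained open. One is to construct a product with an \emph{arbitrary} $\mathbf U^\imath$-factor, in any non-diagonal type. The other is to prove, in general type, the analogue of the cyclotomic categorification theorem of \cite{KK,W1}. We solve the first when the $\mathbf U$-factor is a highest weight module, and deduce the second.

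\subsection{Result}

Let $\U$ be a $2$-iquantum group of quasi-split symmetric type, with diagram involution $\tau$ and generating $1$-morphisms $B_i$. Let $\lambda$ be a dominant weight. The conventions and the choice of parameters are fixed in \S\ref{sec:background} and \S\ref{sub:vertices}.

Write $\LL(\lambda)=\bigoplus_\nu\LL(\lambda)_\nu$ for the category of finite-dimensional graded modules over the cyclotomic quiver Hecke algebras $R^\lambda_d$, $d\geq0$. It carries functors $E_i$ and $F_i$, and it contains the one-dimensional $R^\lambda_0$-module $v_\lambda$. For an abelian category $\M$ with a shift functor, let $\G_d$ be the category of $R^\lambda_d$-modules in $\M$, and put $\M\boxtimes\LL(\lambda)=\bigoplus_d\G_d$.

\begin{thm*}[Main result]
Let $\M$ be any abelian $2$-representation of $\U$. There is an abelian $2$-representation $\C=\M\circledast\LL(\lambda)$ of $\U$, together with an exact functor $\Delta:\M\boxtimes\LL(\lambda)\to\C$, having the following properties.
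\begin{enumerate}
\item For $n\in\M_\mu\boxtimes\LL(\lambda)_\nu$, the object $\Delta(n)$ has weight $\mu+\nu$. The object $B_i\Delta(n)$ has a natural filtration whose subquotients, from bottom to top, are
\[
q^{\varsigma_i-\langle i,\mu\rangle-h_i(\nu)}\Delta(E_{\tau i}n),\qquad q^{-h_i(\nu)}\Delta(B_in),\qquad\Delta(F_in).
\]
\item There are Serre subcategories $\C=\C_{\geq0}\supset\C_{\geq1}\supset\cdots$ with zero intersection and with $\C_{\geq d}/\C_{\geq d+1}\simeq\G_d$. On $\G_d$, the functor $\Delta$ is left adjoint to the quotient functor.
\item If $P\in\M$ is projective and $w$ is a word, then $B^w\Delta(P\otimes v_\lambda)$ is projective. It has a finite filtration by objects $\Delta(P'\otimes Q)$ with $P'$ and $Q$ projective. These projectives generate $\C$ if $\M$ has enough projectives.
\item Let $\PP\subset\M$ be a full subcategory of projectives that is closed under $\U$, shifts, finite sums and summands, and whose spaces of degree zero morphisms are finite-dimensional. Let $\PP^\lambda$ consist of the summands of finite sums of objects $B^w\Delta(P\otimes v_\lambda)$ with $P\in\PP$. Then $\PP^\lambda$ has the same properties, and
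\[
K_0(\PP^\lambda)\cong K_0(\PP)\otimes_{\Z[q,q^{-1}]}V_\Z(\lambda),
\]
where $[B_i]$ acts on the right side through the coproduct.
\end{enumerate}
\end{thm*}

Here $V_\Z(\lambda)$ is the integral form of the integrable highest weight module. Properties (1) and (2) are the iquantum form of the axioms for a general tensor product proposed in \cite[\S3.2]{LW}.

Let $\U^\lambda$ be the cyclotomic quotient of $\U\one_\lambda$. It is obtained by killing the $h_i(\lambda)$-th power of the dot on a rightmost strand of color $i$, and the bubbles of positive degree in the rightmost region.

\begin{cor*}
The morphism spaces of $\U^\lambda$ are finite-dimensional. The Grothendieck group of its idempotent completion is the restriction of $V_\Z(\lambda)$ to the iquantum group. Iterating the product categorifies the restriction of any $V_\Z(\lambda_1)\otimes\dots\otimes V_\Z(\lambda_r)$.
\end{cor*}

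The setting, a general factor tensored with a simple one, comes from \cite{M2}, and our product resembles the one there. McMillan's product is the module category of a matrix algebra
\begin{equation}\label{eq:McM}
\begin{pmatrix}A[y]&E[y]\\F[y]&A[y]\oplus FE[y]\end{pmatrix},
\end{equation}
whose entries are sums of words in the functors acting on the given factor. The coproduct is first realized on the positive half, by a cone. The adjoint functors are then controlled by putting maps in triangular form, with data from the factors on the diagonal.

An iquantum group has no positive half. However, modulo cups and caps, $\U$ becomes a quiver Hecke category with bubbles. There the role of the cone is played by an exact sequence of Kang and Kashiwara \cite{KK}, which gives two of the three terms in (1). Adjunction gives the third. The resulting filtration shows that each entry of our analogue of (\ref{eq:McM}) is a finite sum of words in the $B_i$. This is what allows us to evaluate it on an arbitrary $\M$.

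Three further ideas are borrowed. We encode $\lambda$ by an extra vertex of the Dynkin diagram. This is Crawley-Boevey's device, which Webster applied to tensor product algebras \cite{W3}; our bimodule $\T$ is an analogue of his category in \cite[\S5]{W2}. Our standardization functors are of the kind used in \cite{BWW}. The passage from a module category to an algebra of internal Homs follows Ostrik \cite{O}.

We claim no novelty in diagonal type. We do not treat an arbitrary second factor or non-symmetric types, and we do not identify the indecomposable projectives with $\imath$-canonical basis elements.

\subsection{Outline summary}

\begin{itemize}
\item In \S2 we state the results of \cite{BWW} and \cite{KK} on which the proof depends.
\item In \S3 we construct a $(\U,\U)$-bimodule category $\T$ and its standard modules.
\item In \S4 we establish the three-step filtration for modules over $\T$. We deduce that these modules are represented by $1$-morphisms of $\U$.
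\item In \S5.1 and \S5.2 we define the product and prove (1)--(3). In \S5.3 we prove (4), and in \S5.4 the Corollary.
\end{itemize}

\section{Background: $2$-iquantum groups and cyclotomic quotients}\label{sec:background}

\subsection{Conventions}

The ground field $k$ is algebraically closed, of characteristic different from $2$. The grading shift is $(qV)_n=V_{n+1}$, so a morphism $X\to Y$ of degree $c$ is a morphism $q^{-c}X\to Y$ of degree zero. The symbol $\Hom$ denotes the graded space of homogeneous morphisms. We adjoin shifts and finite direct sums to all diagram categories.

A \emph{module} over a graded category is a contravariant graded functor to graded vector spaces. We write $h_Y=\Hom(-,Y)$ for a representable module.

\subsection{iQuantum groups}

Let $(a_{ij})_{i,j\in I}$ be a symmetric generalized Cartan matrix, with $I$ finite, and let $\tau$ be an involution of $I$ preserving it. Let $\Lambda$ be a weight lattice with a compatible action of $\tau$, with simple roots $\alpha_i$ and coroots $h_i$. Put $\varsigma_i=-1$ if $i=\tau i$. Otherwise choose integers $\varsigma_i\geq0$ with $\varsigma_i+\varsigma_{\tau i}=-a_{i,\tau i}$.

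Apart from its Cartan part, $\mathbf U^\imath$ is generated by the elements
\[
b_i=f_i+q^{\varsigma_i}e_{\tau i}k_i^{-1}.
\]
Its weights lie in $\Lambda^\imath=\Lambda/(1+\tau)\Lambda$. For $\mu\in\Lambda^\imath$, the integer $\langle i,\mu\rangle=h_i(\mu)-h_{\tau i}(\mu)$ is well defined. With Lusztig's coproduct, for vectors $m$ and $n$ of weights $\mu\in\Lambda^\imath$ and $\nu\in\Lambda$, we have
\begin{equation}\label{eq:coproduct}
b_i(m\otimes n)=q^{\varsigma_i-\langle i,\mu\rangle-h_i(\nu)}\,m\otimes e_{\tau i}n+q^{-h_i(\nu)}\,b_im\otimes n+m\otimes f_in.
\end{equation}

\subsection{$2$-iQuantum groups}

We use the graded $2$-category $\U$ of \cite{BWW}, with the geometric parameters given there for symmetric type. Its objects are the weights $\mu\in\Lambda^\imath$, and its generating $1$-morphisms are $B_i\one_\mu:\mu\to\mu-\alpha_i$. For a word $w=i_1\cdots i_d$, put $B^w=B_{i_1}\cdots B_{i_d}$ and $|w|=d$.

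The $2$-morphisms are linear combinations of string diagrams built from dots, crossings, cups, caps and bubbles. A dot has degree $2$, and a crossing $B_iB_j\to B_jB_i$ has degree $-a_{ij}$. The cup $\one_\mu\to B_{\tau i}B_i\one_\mu$ and the cap $B_{\tau i}B_i\one_\mu\to\one_\mu$ both have degree $1+\varsigma_i-\langle i,\mu\rangle$.

A \emph{matching} between two words pairs off their letters. Each pair consists of equal letters from different words, or of letters $i,\tau i$ from the same word. A diagram for a matching is \emph{reduced} if it has no closed strings, no string crosses itself, and no two strings cross twice.

We need only the following facts from \cite{BWW}. Items (B1)--(B3) and (B5) summarize the relations, and (B4) is the non-degeneracy theorem.

\begin{itemize}
\item[(B1)] Cups and caps satisfy the zigzag identities. An isotopy changes a diagram by at most a nonzero scalar.
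\item[(B2)] Modulo diagrams with fewer crossings, dots slide along strings up to sign, the braid relation holds, and curls and double crossings vanish. Bubbles move across a string at the cost of dots and other bubbles. Suppose that $j\neq\tau j$ and that one of these moves involves exactly one strand colored from $\{j,\tau j\}$. Then every resulting term retains that strand and has no other string or bubble of those colors.
\item[(B3)] Modulo diagrams that factor through shorter words, dots and crossings satisfy the quiver Hecke relations for certain homogeneous polynomials $\mathsf Q_{ij}(x,x')$. For $i\neq j$, $\mathsf Q_{ij}(x,0)$ is a nonzero multiple of $x^{-a_{ij}}$. If $j\notin\{i,\tau i\}$, then dots slide through an $(i,j)$-crossing, and the double crossing equals $\mathsf Q_{ij}$, with no correction terms.
\item[(B4)] The algebra $\Gamma_\mu=\End(\one_\mu)$ is a polynomial algebra on bubbles of positive degree, with one family of generators for each $\tau$-orbit. Choose a reduced diagram for each matching between $w$ and $w'$, and a point on each of its strings. The diagrams obtained by placing dots at these points form a basis of $\Hom(B^w\one_\mu,B^{w'}\one_\mu)$ over $\Gamma_\mu$, which acts in the rightmost region.
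\item[(B5)] If $i=\tau i$, then the undotted circle of color $i$ vanishes in $\Gamma_0$.
\end{itemize}

By (B1), every $1$-morphism $X$ has a left adjoint ${}^*\!X$ and a right adjoint $X^*$. For $B_i$, both are shifts of $B_{\tau i}$.

An \emph{abelian $2$-representation} is a $k$-linear abelian category $\M=\bigoplus_\mu\M_\mu$ with a shift functor $q$ and a compatible action of $\U$. We allow $q=\mathrm{id}$. All $1$-morphisms act by exact functors, because they have both adjoints.

\subsection{Cyclotomic quiver Hecke algebras}

Let $R_d$ be the quiver Hecke algebra on $d$ strands for the polynomials $\mathsf Q_{ij}$, viewed as a category whose objects are words. For an $R_d$-module $N$, write $\theta_i\circ N$ and $N\circ\theta_i$ for the modules induced by adding a strand of color $i$ on the left and on the right. Put $(\res_iN)(w)=N(iw)$.

Let $\ell_i=h_i(\lambda)$. The quotient $R^\lambda_d$ of $R_d$ imposes $x^{\ell_i}=0$ on a rightmost strand of color $i$. It is finite-dimensional. A module has weight $\nu$ if it is supported on words $i_1\cdots i_d$ with $\nu=\lambda-\sum_r\alpha_{i_r}$. For such a module $N$, let $F_iN$ be the largest $R^\lambda_{d+1}$-quotient of $\theta_i\circ N$, and put
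\begin{equation}\label{eq:E}
E_iN=q^{1+h_i(\nu)}\res_iN.
\end{equation}

\begin{thm}[Thms.~4.5, 4.7 and 6.2 of \cite{KK}]\label{thm:KK}
The functors $E_i$ and $F_i$ are exact and preserve projectives. They make $K_0(\bigoplus_dR^\lambda_d\text{-}\mathrm{proj})$ isomorphic to $V_\Z(\lambda)$. For $N\in\LL(\lambda)_\nu$, there is a natural exact sequence of $R_{d+1}$-modules
\[
0\to q^{-\ell_i-h_i(\nu)}N\circ\theta_i\to\theta_i\circ N\to F_iN\to0.
\]
The first map sends $n\otimes1$, for $n\in N(w)$, to $(1\otimes n)\,\sigma x^{\ell_i}$. Here $\sigma:wi\to iw$ carries the last strand to the front, and $x$ is the dot on the last strand of $wi$.
\end{thm}

Our diagrams are mirror images of those in \cite{KK}. The sequence is stated there for bimodules. It remains exact after tensoring with $N$, because its terms are projective over $R^\lambda_d$.

\section{A bimodule}

\subsection{Adding two vertices}\label{sub:vertices}

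Enlarge $I$ by two vertices $\infty$ and $\tau\infty$, with
\[
a_{i,\infty}=a_{\tau i,\tau\infty}=-\ell_i,\qquad a_{\infty,\tau\infty}=0,\qquad\varsigma_\infty=\varsigma_{\tau\infty}=0.
\]
This is again a quasi-split symmetric datum. Let $\hat\U$ be its $2$-iquantum group, so that (B1)--(B5) hold for $\hat\U$ as well.

Throughout the paper, the weight lattice and the parameters of $\U$ are those restricted from the enlarged datum. We identify $\lambda$ with $-\alpha_\infty$, which takes the same values on the $h_i$ for $i\in I$. Any finite set of dominant weights can be accommodated at once, by adding one pair of vertices for each.

Put $J=B_\infty$. We call its strand \emph{red}, and the strands colored by $I$ \emph{black}.

\begin{defn}
Let $\T'$ be the subcategory of $\hat\U$ with objects $B^wJB^{w'}\one_\mu$ that is generated by the $2$-morphisms of $\U$ on either side of $J$, the red-black crossings, and the red dot. Let $\T$ be its quotient by the red dot. The \emph{length} of $B^wJB^{w'}$ is $|w|+|w'|$.
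\end{defn}

Horizontal composition makes $\T$ a $(\U,\U)$-bimodule category.

\begin{lem}\label{lem:basis}
The morphism spaces of $\T$ are free over $\Gamma_\mu$, where $\mu$ is the rightmost weight. A basis is given by any choice of reduced diagrams as in (B4), with dots on the black strings only.
\end{lem}

\begin{proof}
We run the usual straightening argument \cite[\S3.2]{KL3} in $\T'$, by induction on the number of crossings. A diagram that is not reduced can be changed by braid moves into one containing a curl, a double crossing or a bubble. Two reduced diagrams for the same matching differ by braid moves. By (B2), the curls and double crossings can be removed, and the dots and bubbles can be moved to their prescribed places.

The red string never crosses itself, so each move involves at most one red strand. By the last assertion of (B2), no bubble of color $\infty$ or $\tau\infty$ is created, and we stay in $\T'$. Thus the reduced dotted diagrams span $\T'$ over $\Gamma_\mu$. They are independent by (B4) for $\hat\U$.

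By (B3), the red dot is central in $\T'$. Passing to $\T$ therefore removes exactly the basis elements that have a red dot.
\end{proof}

In particular, there are no morphisms between objects whose lengths have different parities.

\subsection{Standard modules}

Let $\K_n$ be the quiver Hecke category on words with $n$ black letters and one letter $\infty$, modulo the red dot. We identify these words with the objects of $\T$ of length $n$ and rightmost weight $\mu$.

A \emph{cap diagram} is a reduced diagram with no cups, in which the through strings do not cross each other and dots lie only on the caps. \emph{Cup diagrams} are defined in the same way. We fix representatives, and take the basis of Lemma \ref{lem:basis} in the form $c^+\circ p\circ c^-$. Here $c^-$ is a cap diagram, $p$ is a dotted permutation diagram, and $c^+$ is a cup diagram.

For $Y$ of length $n$, let $h^<_Y\subset h_Y$ be spanned by the morphisms that factor through shorter objects. Put $\bar h_Y=h_Y/h_Y^<$. By (B3), $Y\mapsto\bar h_Y$ is a functor on $\K_n$.

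\begin{lem}\label{lem:triangular}
We have
\[
\bar h_Y(Z)=\bigoplus_{c^-:Z\to Z'}\K_n(Z',Y)\,c^-\otimes\Gamma_\mu,
\]
where the sum runs over the cap diagrams whose target has length $n$.
\end{lem}

\begin{proof}
By the basis theorem for quiver Hecke algebras, it suffices to show that $h_Y^<(Z)$ is spanned by the basis elements with $c^+$ nontrivial. These elements certainly lie in it.

Conversely, let $f$ factor through an object of length $r<n$. We use induction on $r$. Expanding the second factor in the basis writes $f$ as a sum of terms $c^+\circ g$, where $c^+:Y'\to Y$ is nontrivial and $Y'$ has length at most $r$. Now expand $g$. The terms of $g$ without cups give basis elements of the required kind. The others factor through objects of length less than $r$.
\end{proof}

\begin{defn}
For a $\K_n$-module $N$, define the $\T$-module
\[
S_\mu(N)=N\otimes_{\K_n}\bar h.
\]
\end{defn}

By Lemma \ref{lem:triangular},
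\begin{equation}\label{eq:S}
S_\mu(N)(Z)=\bigoplus_{c^-:Z\to Z'}N(Z')\,c^-\otimes\Gamma_\mu .
\end{equation}
Hence $S_\mu$ is exact. The module $S_\mu(N)$ vanishes in lengths less than $n$, and it is generated by its part $N\otimes\Gamma_\mu$ of length $n$. If $\Phi$ is any $\T$-module vanishing in lengths less than $n$, then
\begin{equation}\label{eq:Sadj}
\Hom_\T(S_\mu(N),\Phi)=\Hom_{\K_n}(N,\Phi|_{\K_n}).
\end{equation}
For representable $N$ this is Yoneda's lemma, and the general case follows by right exactness.

\begin{lem}
An $R^\lambda_d$-module $N$ extends to a $\K_d$-module $\hat N$, with $\hat N(w\infty)=N(w)$ and with $\hat N=0$ on the words ending in a black letter.
\end{lem}

\begin{proof}
The full subcategory of $\K_d$ on the words $w\infty$ is $R_d$. Consider a morphism in it that factors through $u\infty u'$, with $u'$ nonempty. Using the basis, it is a sum of composites of three maps: an element of $R_d$, the diagram that pulls the strands $u'$ across the red strand and back, and another element of $R_d$. The middle diagram is a product of powers of dots, one of which is $x^{\ell_i}$ on the last black strand. So the morphism vanishes in $R_d^\lambda$.
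\end{proof}

\begin{defn}
For $N\in\LL(\lambda)$, put $D_\mu(N)=S_\mu(\hat N)$.
\end{defn}

The functor $D_\mu$ is exact, and $D_\mu(v_\lambda)=h_{J\one_\mu}$.

\begin{lem}\label{lem:values}
Let $N$ be an $R^\lambda_d$-module, and let $W$ be a $1$-morphism of $\U$ with source $\mu$. Then, naturally in $W$,
\[
D_\mu(N)(B^wJW)=\begin{cases}0&\text{if }|w|<d,\\N(w)\otimes\Hom_\U(W,\one_\mu)&\text{if }|w|=d.\end{cases}
\]
\end{lem}

\begin{proof}
In (\ref{eq:S}), the word $Z'$ must have all of its $d$ black letters to the left of $\infty$. Through strings do not cross in a cap diagram, so these letters come from $w$. This is impossible if $|w|<d$. If $|w|=d$, then all the caps lie in $W$. By (B4), these cap diagrams form a $\Gamma_\mu$-basis of $\Hom_\U(W,\one_\mu)$.
\end{proof}

\section{Adjunction}

\subsection{The two actions on $\T$-modules}

For a $\T$-module $\Phi$ and a $1$-morphism $X$ of $\U$, put
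\[
(X\Phi)(Z)=\Phi({}^*\!X\,Z),\qquad(\Phi X)(Z)=\Phi(Z\,X^*).
\]
These formulas define commuting left and right actions of $\U$ by exact functors. Adjunction gives $Xh_Y\cong h_{XY}$ and $h_YX\cong h_{YX}$.

Induction and restriction for $\K_n$-modules are written as for $R_d$-modules.

\begin{prop}\label{prop:adjunction}
Let $N$ be a $\K_n$-module such that $S_\mu(N)$ is supported on objects of leftmost weight $\kappa$.
\begin{enumerate}
\item[(a)] There is a natural exact sequence
\[
0\to q^{1+\varsigma_i-\langle i,\kappa\rangle}S_\mu(\res_{\tau i}N)\to B_iS_\mu(N)\to S_\mu(\theta_i\circ N)\to0.
\]
\item[(b)] If $N$ vanishes on all words ending in a black letter, then there is a natural isomorphism $S_{\mu-\alpha_i}(N)B_i\cong S_\mu(N\circ\theta_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
The following claims are justified in turn.
\begin{itemize}
\item \emph{The largest quotient of $B_iS_\mu(N)$ that vanishes in lengths at most $n$ is $S_\mu(\theta_i\circ N)$. The corresponding quotient of $S_{\mu-\alpha_i}(N)B_i$ is $S_\mu(N\circ\theta_i)$.}

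First let $N=\K_n(-,Y)$. Then $B_iS_\mu(N)=h_{B_iY}/B_ih_Y^<$. The module $h_Y^<$ is a quotient of a sum of modules $h_Z$ with $Z$ shorter than $Y$. Hence $B_ih^<_Y\subset h^<_{B_iY}$. The quotient in question is therefore $\bar h_{B_iY}=S_\mu(\theta_i\circ N)$, naturally in $Y$. Both sides are right exact in $N$ and commute with direct sums, so the claim holds for all $N$. The argument on the right is the same.

\item \emph{The submodule of $B_iS_\mu(N)$ generated in lengths at most $n$ is the first term in (a).}

Put $c=1+\varsigma_i-\langle i,\kappa\rangle$, the degree of the cap. Then
\[
(B_iS_\mu(N))(Z)=q^cS_\mu(N)(B_{\tau i}Z).
\]
This vanishes in lengths less than $n-1$, and it vanishes in length $n$ by parity. In length $n-1$ it equals $q^c\res_{\tau i}N\otimes\Gamma_\mu$. By (\ref{eq:Sadj}), we obtain a map from $q^cS_\mu(\res_{\tau i}N)$ onto the submodule in question.

In terms of (\ref{eq:S}), this map sends the summand indexed by $c^-$ identically to the summand indexed by $B_{\tau i}c^-$. The diagrams $B_{\tau i}c^-$ are cap diagrams, and we may include them among the chosen representatives. So the map is injective.

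\item \emph{Under the hypothesis of (b), $S_{\mu-\alpha_i}(N)B_i$ vanishes in lengths at most $n$.}

As above, only length $n-1$ needs to be considered. There the value on $Z$ is a shift of $N(Z\,\tau i)\otimes\Gamma_{\mu-\alpha_i}$, which is zero.
\end{itemize}
The first two claims give (a). The first and third give (b).
\end{proof}

\subsection{The filtration}

We next place the sequence of Kang and Kashiwara in the category of $\K_{d+1}$-modules.

\begin{lem}\label{lem:cone}
For $N\in\LL(\lambda)_\nu$, there is a natural exact sequence
\[
0\to q^{-h_i(\nu)}\hat N\circ\theta_i\to\theta_i\circ\hat N\to\widehat{F_iN}\to0.
\]
\end{lem}

\begin{proof}
Let $\hat\sigma:w\infty i\to iw\infty$ carry the last strand to the front. Its degree is $h_i(\nu)$.

No word in the support of $\hat N$ ends in a black letter. So the Mackey filtration \cite[Prop.~2.18]{KL1} of $\theta_i\circ\hat N$, restricted to the words ending in $i$, has only one nonzero step, namely the one given by $\hat\sigma$. By Frobenius reciprocity, $n\otimes1\mapsto(1\otimes n)\hat\sigma$ defines a map
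\[
r:q^{-h_i(\nu)}\hat N\circ\theta_i\to\theta_i\circ\hat N.
\]
It is bijective on the words ending in $i$. Both modules vanish on the words ending in any other black letter.

Now restrict to the words ending in $\infty$. The shuffle bases identify the target with $\theta_i\circ N$. They identify $\hat N\circ\theta_i$ with $q^{-\ell_i}N\circ\theta_i$, generated by the elements $(n\otimes1)\psi$, where $\psi:wi\infty\to w\infty i$ is the crossing. We have
\[
r\bigl((n\otimes1)\psi\bigr)=(1\otimes n)\hat\sigma\psi=(1\otimes n)\,\sigma\,\mathsf Q_{i\infty}(x,0).
\]
Up to a nonzero scalar, this is the first map in Theorem \ref{thm:KK}. Hence $r$ is injective, with cokernel $\widehat{F_iN}$.
\end{proof}

\begin{thm}\label{thm:filtration}
For $N\in\LL(\lambda)_\nu$, the module $B_iD_\mu(N)$ has a natural filtration whose subquotients, from bottom to top, are
\[
q^{\varsigma_i-\langle i,\mu\rangle-h_i(\nu)}D_\mu(E_{\tau i}N),\qquad q^{-h_i(\nu)}D_{\mu-\alpha_i}(N)B_i,\qquad D_\mu(F_iN).
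\]
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:adjunction}(a) to $\hat N$, with $\kappa=\mu+\nu$. The submodule is a shift of $D_\mu(\res_{\tau i}N)$. By (\ref{eq:E}), it is $D_\mu(E_{\tau i}N)$ shifted by
\[
1+\varsigma_i-\langle i,\mu\rangle-h_i(\nu)+h_{\tau i}(\nu)-\bigl(1+h_{\tau i}(\nu)\bigr)=\varsigma_i-\langle i,\mu\rangle-h_i(\nu).
\]
The quotient is $S_\mu(\theta_i\circ\hat N)$. Apply the exact functor $S_\mu$ to Lemma \ref{lem:cone}, and identify the first term by Proposition \ref{prop:adjunction}(b).
\end{proof}

\subsection{Representability}

\begin{defn}
A $\T$-module $\Phi$ with rightmost weight $\mu$ is \emph{admissible} if, for every $Z\in\T$, there is a $1$-morphism $\Phi_Z$ of $\U$ with
\[
\Phi(ZW)\cong\Hom_\U(W,\Phi_Z)
\]
naturally in $W$. Here $\Phi_Z$ is a finite direct sum of shifted words with source $\mu$.
\end{defn}

By Yoneda's lemma, $\Phi_Z$ is covariant in $\Phi$ and contravariant in $Z$. Adjunction shows that $X\Phi$ and $\Phi X$ are admissible when $\Phi$ is, and it gives coherent natural isomorphisms
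\begin{equation}\label{eq:coherent}
\Phi_{ZX}\cong X^*\Phi_Z,\qquad(\Phi X)_Z\cong\Phi_ZX,\qquad(X\Phi)_Z\cong\Phi_{{}^*\!XZ}.
\end{equation}
Representable modules over $\U$ are projective. Hence an extension of admissible modules is admissible, and each functor $\Phi\mapsto\Phi_Z$ sends short exact sequences of admissible modules to split ones.

\begin{prop}\label{prop:admissible}
The modules $D_\mu(N)$, for $N\in\LL(\lambda)$, are admissible. So are the modules $h_Y$, for $Y\in\T$.
\end{prop}

\begin{proof}
By adjunction it suffices to treat $Z=B^wJ$. Up to a shift, $D_\mu(N)(B^wJW)$ is the value of $B^uD_\mu(N)$ on $JW$, where $u$ is the reverse of $\tau w$.

Repeated use of Theorem \ref{thm:filtration} gives a finite filtration of $B^uD_\mu(N)$ by shifts of modules $D_{\mu'}(N')X$. Here $X$ is a word and $N'$ is a finite-dimensional $R^\lambda_{d'}$-module for some $d'$. By Lemma \ref{lem:values}, the functor
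\[
W\mapsto(D_{\mu'}(N')X)(JW)
\]
is zero if $d'>0$, and it is $N'\otimes\Hom_\U(-,X)$ if $d'=0$. Thus $W\mapsto D_\mu(N)(B^wJW)$ has a finite filtration by representable modules. This filtration splits.

The second assertion follows because $h_{B^wJX}=B^wD_\mu(v_\lambda)X$.
\end{proof}

\section{The product $\M\circledast\LL(\lambda)$}

\subsection{Definition}

\begin{defn}
An object of $\C=\M\circledast\LL(\lambda)$ of weight $\kappa$ consists of the following data.
\begin{itemize}
\item A contravariant $k$-linear functor $\Theta:\one_\kappa\T\to\M$, sending objects of rightmost weight $\mu$ into $\M_\mu$.
\item Isomorphisms $\Theta(ZX)\cong X^*\Theta(Z)$, natural in $Z$ and $X$, and compatible with units and with composition of $1$-morphisms. This includes the shifts $X=q^c\one_\mu$.
\end{itemize}
Morphisms are the natural transformations that respect these isomorphisms. The action of $\U$ on $\C=\bigoplus_\kappa\C_\kappa$ is given by $(X\Theta)(Z)=\Theta({}^*\!XZ)$.
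\end{defn}

The functors $X^*$ are exact on $\M$. So $\C$ is abelian, with kernels and cokernels computed objectwise. Taking left adjoints reverses both compositions in $\U$, so the formula above does define a $2$-representation.

Put $\Theta_w=\Theta(B^wJ)$. Then $\Theta=0$ if and only if every $\Theta_w$ is zero.

For an admissible $\Phi$ of rightmost weight $\mu$ and an object $m\in\M_\mu$, define $\Phi\star m\in\C$ by
\[
(\Phi\star m)(Z)=\Phi_Z\,m.
\]
The first isomorphism in (\ref{eq:coherent}) supplies the equivariant structure. The other two give
\begin{equation}\label{eq:star}
(\Phi X)\star m\cong\Phi\star Xm,\qquad X(\Phi\star m)\cong(X\Phi)\star m.
\end{equation}
The operation $\star$ is exact in $m$, since $1$-morphisms act exactly. It is exact in $\Phi$, since the sequences of $1$-morphisms $\Phi_Z$ split. No flatness hypothesis on $\M$ is needed.

\begin{lem}\label{lem:yoneda}
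There is a natural isomorphism $\Hom_\C(h_Y\star m,\Theta)\cong\Hom_\M(m,\Theta(Y))$.
\end{lem}

\begin{proof}
This is the Yoneda lemma for internal Homs. The identity of $Y$ gives a map $\one\to(h_Y)_Y$. So a morphism $\varphi:h_Y\star m\to\Theta$ gives a map $f:m\to\Theta(Y)$.

For any $Z$, put $W=(h_Y)_Z$, and let $\mathrm{ev}:ZW\to Y$ be the universal morphism. Naturality and equivariance force $\varphi_Z:Wm\to\Theta(Z)$ to be adjoint to the composite
\[
m\xrightarrow{f}\Theta(Y)\xrightarrow{\Theta(\mathrm{ev})}\Theta(ZW)\cong W^*\Theta(Z).
\]
Conversely, for any $f$, the universal property of $\mathrm{ev}$ shows that these maps are natural and equivariant.
\end{proof}

\begin{rem}
The $1$-morphisms $\mathbb A_{w,w'}=(h_{B^{w'}J})_{B^wJ}$ form a matrix algebra in $\U$. An object of $\C$ amounts to a family $(\Theta_w)$ with associative and unital maps $\mathbb A_{w,w'}\Theta_{w'}\to\Theta_w$. For $I=\{i\}$ and $\ell_i=1$, the proof of Proposition \ref{prop:admissible} shows that the entries with $|w|,|w'|\leq1$ are, up to shifts,
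\[
\begin{pmatrix}\one&B_i\\B_i&\one\oplus B_iB_i\end{pmatrix}.
\]
This is the iquantum counterpart of (\ref{eq:McM}). The role of $y$ is played by the red dot, which we have set to zero.
\end{rem}

\subsection{Standard objects}

For $m\in\M_\mu$ and $N\in\LL(\lambda)$, put
\[
\Delta(m\otimes N)=D_\mu(N)\star m.
\]
This is exact in each variable. The next lemma extends it to all of $\M\boxtimes\LL(\lambda)$.

\begin{lem}\label{lem:extend}
Let $H(m,N)$ be a $k$-bilinear functor on $\M\times R^\lambda_d\text{-}\mathrm{mod}$ with values in an abelian category. Suppose that it is compatible with shifts and exact in each variable. Then $H$ extends uniquely to an exact functor on $\G_d$. Natural transformations also extend, and natural short exact sequences remain exact.
\end{lem}

\begin{proof}
Write $R=R_d^\lambda$. Since $\Hom(m\otimes R,m'\otimes R)=\Hom(m,m')\otimes R$, the functor $H$ is defined on free $R$-modules in $\M$. For $n\in\G_d$, apply $H$ to the bar resolution $n\otimes R^{\otimes\bullet}\otimes R$, and call the homology $H_j(n)$. The terms of this complex are exact in $n$, so the $H_j$ have long exact sequences.

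Exactness in $N$ gives $H_0(m\otimes N)=H(m,N)$, and $H_j(m\otimes N)=0$ for $j>0$. The algebra $R/\operatorname{rad}R$ is a product of matrix algebras. So every $n$ has a finite filtration by objects $m\otimes N$, obtained by refining its radical filtration. Therefore $H_j=0$ for $j>0$, and $H_0$ is the required extension.

Uniqueness follows from free presentations. The last assertion follows from the long exact sequence in homology.
\end{proof}

\begin{proof}[Proof of (1)]
For $n=m\otimes N$, apply $-\star m$ to Theorem \ref{thm:filtration} and use (\ref{eq:star}). Each step of this filtration is exact in $m$ and in $N$. So Lemma \ref{lem:extend} extends it to all $n$.
\end{proof}

Define the Serre subcategory
\[
\C_{\geq d}=\{\Theta\in\C\mid\Theta_w=0\text{ whenever }|w|<d\}.
\]
These subcategories have zero intersection.

An object $\Theta\in\C_{\geq d}$ vanishes on every object of $\T$ with fewer than $d$ strands to the left of $J$. By (B3), the dots and crossings on $\Theta|_d=(\Theta_w)_{|w|=d}$ satisfy the quiver Hecke relations. They also satisfy the cyclotomic relation, because $x^{\ell_i}$ on the last black strand is a multiple of its double crossing with $J$. We obtain an exact functor
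\[
\C_{\geq d}\to\G_d,\qquad\Theta\mapsto\Theta|_d,
\]
whose kernel is $\C_{\geq d+1}$.

\begin{proof}[Proof of (2)]
By Lemma \ref{lem:values}, $\Delta$ sends $\G_d$ into $\C_{\geq d}$, and $\Delta(n)|_d\cong n$ naturally. It remains to prove that
\begin{equation}\label{eq:Dadj}
\Hom_\C(\Delta(n),\Theta)=\Hom_{\G_d}(n,\Theta|_d)\qquad\text{for }\Theta\in\C_{\geq d}.
\end{equation}
Indeed, an exact functor with a fully faithful left adjoint identifies its target with the quotient by its kernel.

Both sides of (\ref{eq:Dadj}) turn cokernels into kernels. So we may take $n=m\otimes Q_w$, where $|w|=d$ and $Q_w=R^\lambda_d(-,w)$. Note that $Q_w=F_{i_1}\cdots F_{i_d}v_\lambda$ for $w=i_1\cdots i_d$.

By (1), the canonical map
\begin{equation}\label{eq:top}
h_{B^wJ}\star m=B^w\Delta(m\otimes v_\lambda)\to\Delta(m\otimes Q_w)
\end{equation}
is surjective. Its kernel is filtered by objects $\Delta(m'\otimes N')$ in which $N'$ has fewer than $d$ strands. Each of these is a quotient of a finite sum of objects $h_{B^{w'}J}\star m''$ with $|w'|<d$. By Lemma \ref{lem:yoneda}, it has no nonzero map to $\Theta$. Hence
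\[
\Hom(\Delta(m\otimes Q_w),\Theta)=\Hom(h_{B^wJ}\star m,\Theta)=\Hom(m,\Theta_w).
\]
This is the right side of (\ref{eq:Dadj}), and the identification is given by restriction to the words of length $d$.
\end{proof}

\begin{proof}[Proof of (3)]
Lemma \ref{lem:yoneda} gives
\begin{equation}\label{eq:proj}
\Hom_\C(B^w\Delta(P\otimes v_\lambda),\Theta)=\Hom_\M(P,\Theta_w).
\end{equation}
This is exact in $\Theta$, which proves projectivity. It also proves generation, since a nonzero $\Theta$ has some nonzero $\Theta_w$. The filtration comes from (1), because $B_i$, $E_i$ and $F_i$ all preserve projectives.
\end{proof}

\subsection{Grothendieck groups}

Suppose that $\Theta\in\C_{\geq d}$ has a finite filtration by objects $\Delta(n)$, each $n$ lying in some $\G_e$ with $e\geq d$. Consider the counit $\Delta(\Theta|_d)\to\Theta$. On a subquotient with $e=d$ it is an isomorphism, and on one with $e>d$ its source is zero. By the snake lemma, it is injective, and its cokernel is filtered by the subquotients with $e>d$.

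Repeating this gives a functorial filtration of $\Theta$ with subquotients $\Delta(\Theta_{[e]})$, where $\Theta_{[e]}\in\G_e$ and $e$ increases towards the top. We call the $\Theta_{[e]}$ the \emph{layers} of $\Theta$. The layer $\Theta_{[e]}$ is filtered by those of the original objects $n$ that lie in $\G_e$. Since $\Delta$ is fully faithful on each $\G_e$, direct summands of $\Theta$ also have layers.

\begin{proof}[Proof of (4)]
By (\ref{eq:proj}), the morphism spaces between the generators of $\PP^\lambda$ are the spaces $\Hom(P,\mathbb A_{w,w'}P')$. These are finite-dimensional in each degree. So $\PP^\lambda$ has the stated properties, and it is a Krull--Schmidt category.

Let $\mathcal Q\subset\M\boxtimes\LL(\lambda)$ consist of the summands of finite sums of objects $P\otimes Q$, with $P\in\PP$ and $Q$ projective. Its objects are projective.

For indecomposable $Q$, the algebra $\End(Q)$ is $k$ modulo a nilpotent ideal. So $P\otimes Q$ is indecomposable when $P$ and $Q$ are. Its quotient by $\operatorname{rad}R^\lambda_d$ determines $P$ and $Q$, up to opposite shifts. With Theorem \ref{thm:KK}, this gives
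\[
K_0(\mathcal Q)=K_0(\PP)\otimes_{\Z[q,q^{-1}]}V_\Z(\lambda).
\]

By (1), the layers of an object of $\PP^\lambda$ lie in $\mathcal Q$. Define
\[
\chi:K_0(\PP^\lambda)\to K_0(\mathcal Q),\qquad\chi[\Theta]=\sum_e[\Theta_{[e]}].
\]
Comparing (1) with (\ref{eq:coproduct}) shows that $\chi$ intertwines $[B_i]$ with $b_i$. It remains to show that $\chi$ is bijective.

Let $\Theta\in\PP^\lambda$ be indecomposable, with highest nonzero layer $\Theta_{[d]}$. Then $\Delta(\Theta_{[d]})$ is a quotient of the projective object $\Theta$, so every endomorphism of $\Theta_{[d]}$ lifts to $\Theta$. Hence $\Theta_{[d]}$ is indecomposable.

If two indecomposables have isomorphic highest layers, lift the isomorphism and its inverse. The composites of the lifts are not nilpotent, so they are invertible. The two objects are therefore isomorphic.

Finally, every indecomposable object of $\mathcal Q$ is a summand of some $P\otimes Q_w$. By (\ref{eq:top}), it is the highest layer of an indecomposable summand of $B^w\Delta(P\otimes v_\lambda)$.

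So taking highest layers is a bijection between the indecomposables of $\PP^\lambda$ and those of $\mathcal Q$. The map $\chi$ is unitriangular with respect to $d\geq0$, and hence it is an isomorphism.
\end{proof}

\subsection{Cyclotomic quotients}

\begin{lem}
There is a $2$-representation $\M^0$ on finite-dimensional graded vector spaces, concentrated in weight $0$, in which every $B_i$ acts by zero.
\end{lem}

\begin{proof}
Take the quotient of $\U\one_0$ by all nonempty words and all bubbles of positive degree. We must check that $\one_0$ survives.

Consider a composite $\one_0\to B^w\one_0\to\one_0$ with $w$ nonempty. By (B4), its second factor is a $\Gamma_0$-combination of diagrams that end in a cap $B_{\tau i}B_i\one_0\to\one_0$. Also by (B4), $\Hom(\one_0,B_{\tau i}B_i\one_0)$ is spanned over $\Gamma_0$ by dotted cups. So the composite lies in the ideal generated by the dotted circles.

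A circle with $r$ dots has degree $2(1+\varsigma_i+r)$. This is positive unless $i=\tau i$ and $r=0$, and in that case the circle vanishes by (B5).
\end{proof}

Let $v=\Delta(k\otimes v_\lambda)=h_J\star k$, an object of $\M^0\circledast\LL(\lambda)$.

\begin{prop}\label{prop:cyclotomic}
The functor $B^w\one_\lambda\mapsto B^wv$ descends to a fully faithful functor on $\U^\lambda$.
\end{prop}

\begin{proof}
\begin{itemize}
\item \emph{The functor descends.}

By Lemma \ref{lem:yoneda}, $\End(v)=k$. So bubbles of positive degree act on $v$ by zero. The endomorphism $x^{\ell_i}$ of $B_iv$ factors through $h_{JB_i}\star k=h_J\star B_ik=0$.

\item \emph{The functor is full.}

The natural map
\[
\Hom_\T(B^wJ,B^{w'}J)=\Hom_\U(\one_0,\mathbb A_{w,w'})\to\Hom(k,\mathbb A_{w,w'}k)=\Hom(B^wv,B^{w'}v)
\]
is surjective, because $\mathbb A_{w,w'}$ is a sum of shifted words and only the empty word acts nontrivially on $k$. This map kills the positive degree part of $\Gamma_0$. By Lemma \ref{lem:basis}, its source has a $\Gamma_0$-basis of diagrams lying entirely to the left of the red strand. These come from $\U$.

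\item \emph{The functor is faithful.}

By adjunction and fullness, it suffices to prove that
\begin{equation}\label{eq:bound}
\dim\Hom_{\U^\lambda}(\one_\lambda,B^w\one_\lambda)\leq\dim\Hom(v,B^wv).
\end{equation}
We ignore shifts for this purpose. Starting from $v_\lambda$, apply either $\res_{\tau i}$ or $F_i$ for each letter $i$ of $w$, reading from right to left. This produces a list of $2^{|w|}$ modules. By (1), (\ref{eq:proj}) and Lemma \ref{lem:values}, the right side of (\ref{eq:bound}) is the sum of the dimensions of those modules on the list that have no strands.

Let $N$ be an $R^\lambda_d$-module. Say that a $\U^\lambda$-module $\Psi$ has \emph{type $N$} if it vanishes in lengths less than $d$, it is generated in length $d$, and its part of length $d$ is a quotient of $N$. For such $\Psi$, the submodule of $B_i\Psi$ generated in length $d-1$ has type $\res_{\tau i}N$.

The quotient of $B_i\Psi$ by this submodule vanishes in lengths at most $d$, using parity in length $d$. Since $B_ih_{B^u}=h_{B_iB^u}$, it is generated by the images of the spaces $\Psi(B^u)$ at the words $iu$, for $|u|=d$. By (B3) and (B4), its part of length $d+1$ is an $R^\lambda_{d+1}$-module generated by these images. So the quotient has type $F_iN$.

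The module $h_{\one_\lambda}$ has type $v_\lambda$, and each $B_i$ is exact. Hence $h_{B^w\one_\lambda}$ has a filtration whose subquotients have the types on our list. Evaluating on the empty word gives (\ref{eq:bound}).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of the Corollary]
Apply the main result with $\PP=\M=\M^0$. By Proposition \ref{prop:cyclotomic}, the idempotent completion of $\U^\lambda$ is $\PP^\lambda$. Its morphism spaces are finite-dimensional by (\ref{eq:proj}), and its Grothendieck group is $V_\Z(\lambda)$ by (4). With $\mu=0$ and $b_im=0$, formula (\ref{eq:coproduct}) is the action of $f_i+q^{\varsigma_i}e_{\tau i}k_i^{-1}$.

The pair $(\C,\PP^\lambda)$ again satisfies the hypotheses of (4). So the construction can be repeated with $\lambda_1,\dots,\lambda_r$, and coassociativity identifies the result with the restriction of $V_\Z(\lambda_1)\otimes\dots\otimes V_\Z(\lambda_r)$.
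\end{proof}

\begin{thebibliography}{BWWat}

\bibitem[BSW]{BSW} J.~Brundan, A.~Savage and B.~Webster, \emph{Brauer and iquantum categorification}, arXiv:2610.25922.

\bibitem[BSWW]{BSWW} H.~Bao, P.~Shan, W.~Wang and B.~Webster, \emph{Categorification of quantum symmetric pairs I}, Quantum Topol. \textbf{9} (2018).

\bibitem[BW]{BW} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type $B$ via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[BWW]{BWW} J.~Brundan, W.~Wang and B.~Webster, \emph{Categorification of quasi-split iquantum groups}, arXiv:2505.22929.

\bibitem[BWWat]{BWWat} H.~Bao, W.~Wang and H.~Watanabe, \emph{Canonical bases for tensor products and super Kazhdan--Lusztig theory}, J. Pure Appl. Algebra \textbf{224} (2020).

\bibitem[CF]{CF} L.~Crane and I.~Frenkel, \emph{Four-dimensional topological quantum field theory, Hopf categories, and the canonical bases}, J. Math. Phys. \textbf{35} (1994), 5136--5154.

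\bibitem[ES]{ES} M.~Ehrig and C.~Stroppel, \emph{Nazarov--Wenzl algebras, coideal subalgebras and categorified skew Howe duality}, Adv. Math. \textbf{331} (2018).

\bibitem[GRS]{GRS} M.~Gao, H.~Rui and L.~Song, \emph{Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody $2$-categories: the half-integral type AIII case}, arXiv:2609.07018.

\bibitem[GRSW]{GRSW} M.~Gao, H.~Rui, L.~Song and J.~Wu, \emph{Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody $2$-categories: the integral type AIII case}, arXiv:2610.32589.

\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012), 699--742.

\bibitem[KL1]{KL1} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

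\bibitem[KL3]{KL3} M.~Khovanov and A.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. \textbf{1} (2010), 1--92.

\bibitem[LW]{LW} I.~Losev and B.~Webster, \emph{On uniqueness of tensor products of irreducible categorifications}, Selecta Math. \textbf{21} (2015); arXiv:1303.1336.

\bibitem[M1]{M1} M.~McMillan, \emph{A tensor $2$-product of $2$-representations of $\mathfrak{sl}_2^+$}, arXiv preprint, 2022.

\bibitem[M2]{M2} M.~McMillan, \emph{Tensor $2$-product for $\mathfrak{sl}_2$: extensions to the negative half}, J. Algebra \textbf{651} (2024), 119--186.

\bibitem[O]{O} V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups \textbf{8} (2003), 177--206.

\bibitem[RS]{RS} H.~Rui and L.~Song, \emph{Affine Brauer category and parabolic category $\mathcal O$ in types $B$, $C$, $D$}, Math. Z. \textbf{293} (2019).

\bibitem[W1]{W1} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. \textbf{250} (2017); arXiv:1309.3796.

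\bibitem[W2]{W2} B.~Webster, \emph{Canonical bases and higher representation theory}, Compos. Math. \textbf{151} (2015); arXiv:1209.0051.

\bibitem[W3]{W3} B.~Webster, \emph{Weighted Khovanov--Lauda--Rouquier algebras}, Doc. Math. \textbf{24} (2019).

\end{thebibliography}

\end{document}
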